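\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Fr}{\mathfrak{F}}
\newcommand{\DF}{\mathcal{D}\mathfrak{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\hl}{hl}

\title{A short proof of the reversibility criterion\\
for non-holonomic diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hochgerner and Ratiu showed that, for a $G$-Chaplygin system over a compact
base, the existence of a smooth preserved measure, the time-reversibility of
the non-holonomic diffusion, and the vanishing of its entropy production rate
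are equivalent. We derive this theorem from one identity in an orthonormal
frame and one application of the Cauchy--Schwarz inequality. The proof needs
neither almost symplectic reduction nor Girsanov's theorem nor a formula for
the entropy production.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof of the main theorem of
Hochgerner and Ratiu \cite{HR}, which links the conservation of measure in
non-holonomic mechanics to the reversibility of a diffusion.

\subsection{Motivation and basic idea}

A $G$-Chaplygin system on $Q$ gives rise to two motions over the base $M=Q/G$.
One is the reduced dynamics, a vector field $X$ on $TM$. The other is the
projection $\Gamma^M$ of constrained Brownian motion, a diffusion in $M$ with
some generator $A$.

In \cite{HR} these are compared by way of a one-form $\beta$, built from the
momentum map and the curvature of the constraints. The divergence of $X$ is
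expressed through $\beta$ by means of almost symplectic reduction and the
Sasaki metric. A further computation identifies $\beta$ with twice the drift
of $\Gamma^M$. The proof is then completed by three outside results: the
reduction to densities on $M$ from \cite{CCLM}, Kolmogorov's criterion
\cite{Kol}, and the theory of entropy production in \cite{JQQ}.

Our argument rests on two observations.
\begin{itemize}
\item
One need not solve for the preserved measure. Take \emph{any} smooth measure
$\lam$ on $M$, let $\Delta_\lam=\dv_\lam\grad$, and let $\hat\lam$ be $\lam$
times Lebesgue measure in the fibers of $TM$. Then
\begin{equation}\label{e:key}
 \Delta_\lam f-2Af=(\dv_{\hat\lam}X)\circ\grad f,
 \qquad f\in C^\infty(M).
\end{equation}
Thus $X$ preserves $\hat\lam$ exactly when $2A=\Delta_\lam$. In an orthonormal
frame, each term of \eqref{e:key} can be read off from its definition.
\item
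One need not compute the entropy production. It suffices to bound it from
below, using a function of the two endpoints of the path which changes sign
under time reversal.
\end{itemize}

\subsection{Description of contents and results}

Besides basic Riemannian geometry and stochastic calculus, we use two textbook
facts on elliptic diffusions, stated as (F1) and (F2) in
Section~\ref{sec:diff}. From \cite{HR} we take only the definitions and the
data of an example.

\subsubsection{Non-holonomic systems}
Section~\ref{sec:nh} computes $\dv_{\hat\lam}X$ and shows that measures of the
form $\hat\lam$ are the only ones we need to consider. Both steps are known.
We follow Fedorov, Garc\'{\i}a-Naranjo and Marrero \cite[Section~3]{FGM}, who
also use quasi-velocities and expand at the zero section. Taking the frame
orthonormal shortens the calculation. For intrinsic versions see
\cite{CCLM,GM,CB}.

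\subsubsection{Stochastic dynamics on manifolds}
Section~\ref{sec:stoch} characterizes reversibility by the equation
$2A=\Delta_\lam$. The statement is classical \cite{Kol,QW,JQQ}, and so is the
proof that this equation is sufficient. For the converse, the Girsanov
calculation of the entropy production in \cite{QW,JQQ} is replaced by
Lemma~\ref{lem:ent}. That lemma is a weak form of the thermodynamic
uncertainty relation of \cite{HV,FED}. The idea of applying such relations
over short times appears in \cite{FED} and, for Stratonovich currents, in
\cite{OIDS}.

\subsubsection{Non-holonomic diffusions}
In Section~\ref{sec:main} we find the generator from the frame bundle
construction of \cite{HR} and prove \eqref{e:key}. A similar comparison of a
generator with $\dv\grad$ is made for sub-Riemannian random walks in
\cite{BNR}. Together with the preceding sections this gives the result.

\begin{theorem}[{\cite[Theorem~1.2]{HR}}]\label{thm:main}
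For a $G$-Chaplygin system $(Q,\D,\mathcal L)$ with compact base $M=Q/G$ and
non-holonomic diffusion $\Gamma^M$, each of the following conditions implies
the other two.
\begin{enumerate}[\upshape(1)]
\item The reduced dynamics preserves a smooth measure on $TM$.
\item $\Gamma^M$ is time-reversible.
\item The entropy production rate of $\Gamma^M$ is zero.
\end{enumerate}
\end{theorem}

Here a \emph{smooth measure} has a smooth, strictly positive density in every
chart. In (1) the density may depend on the velocities, and no orientability
is assumed. As usual, (2) and (3) refer to the diffusion started in
equilibrium, and $M$ is taken to be connected so that the equilibrium is
unique. (Otherwise, start from any invariant law which charges every component
and argue on each component.)

\subsubsection{Example}
Section~\ref{sec:ex} illustrates the frame formulas on the two-wheeled robot.

\section{Non-holonomic systems}\label{sec:nh}

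\subsection{$G$-Chaplygin systems}\label{sec:chap}

Let $G$ act freely, properly and isometrically on a Riemannian manifold
$(Q,\mu)$ with Levi-Civita connection $\nabla$. Let $\D\subset TQ$ be the
horizontal bundle of a principal connection on $\pi:Q\to M=Q/G$, and let
$\Pi:TQ\to\D$ be the orthogonal projection. The Lagrangian $\mathcal L$ is the
kinetic energy of $\mu$. Give $M$ the metric $\mu_0$ for which $T\pi|\D$ is a
fiberwise isometry. Gradients on $M$ refer to $\mu_0$.

Choose a local orthonormal frame $(e_j)$ on $M$. Its horizontal lifts $E_j$
form a $G$-invariant orthonormal frame of $\D$. The functions
\[
 \gamma_{ijk}:=\mu(\nabla_{E_i}E_j,E_k),\qquad
 \gamma_j:=\sum_k\gamma_{kjk}
\]
are $G$-invariant, so we regard them as functions on $M$. Since $E_k$ has
unit length, $\gamma_{ikk}=0$.

By the Lagrange--d'Alembert principle, the motions are the curves with
$\dot q\in\D$ and $\nabla_{\dot q}\dot q\perp\D$. Writing
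$\dot q=\sum v_jE_j$, the second condition becomes
$\dot v_k+\sum_{i,j}\gamma_{ijk}v_iv_j=0$. In the trivialization
$(x,v)\mapsto\sum v_je_j(x)$ of $TM=\D/G$, the reduced dynamics is therefore
\begin{equation}\label{e:X}
 X=\sum_jv_je_j-\sum_{i,j,k}\gamma_{ijk}v_iv_j\frac{\partial}{\partial v_k}.
\end{equation}

\subsection{The preserved measure}

For a smooth measure $\lam$ on $M$ put $\hat\lam:=\lam\otimes dv$. Changes of
frame are orthogonal, so this defines a smooth measure on all of $TM$. Taking
the divergence of \eqref{e:X} and using $\gamma_{ikk}=0$, we get
\begin{equation}\label{e:div}
 \dv_{\hat\lam}X
 =\sum_jv_j\dv_\lam e_j-\sum_{j,k}\gamma_{kjk}v_j-\sum_{i,k}\gamma_{ikk}v_i
 =\sum_j(\dv_\lam e_j-\gamma_j)\,v_j .
\end{equation}

\begin{lemma}\label{lem:basic}
If $X$ preserves a smooth measure, then it preserves one of the form
$\hat\lam$.
\end{lemma}

\begin{proof}
Write the preserved measure as $e^\phi\hat\lam$. Absorbing $e^{\phi(x,0)}$
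into $\lam$, we may assume that $\phi$ vanishes on the zero section. Then so
does $e_j\phi$, and \eqref{e:X} gives $X\phi=O(|v|^2)$ as $v\to0$. Invariance
means $\dv_{\hat\lam}X=-X\phi$. By \eqref{e:div} the left side is linear in
$v$, so it is zero.
\end{proof}

\section{Stochastic dynamics on manifolds}\label{sec:stoch}

\subsection{Diffusions on manifolds}\label{sec:diff}

Let $(M,\mu_0)$ be compact and connected. Let $A$ be half the
Laplace--Beltrami operator plus a smooth vector field, so that
\begin{equation}\label{e:leibniz}
 A(fg)=fAg+gAf+\mu_0(\grad f,\grad g).
\end{equation}
An \emph{$A$-diffusion} is a continuous process $\Gamma$ in $M$, adapted to a
filtration $(\mathcal F_t)$, such that
$f(\Gamma_t)-\int_0^tAf(\Gamma_s)\,ds$ is a martingale for every
$f\in C^\infty(M)$. The following facts hold for every such $A$, reversible or
not; see \cite[Chapter~V, \S\S3--4]{IW}.
\begin{enumerate}[(F1)]
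\item
For $f\in C^\infty(M)$ the problem $\partial_th=Ah$, $h(0,\cdot)=f$ has a
unique smooth solution $h(t,x)=P_tf(x)$ on $[0,\infty)\times M$. Every
$A$-diffusion satisfies
$E[f(\Gamma_{s+t})\mid\mathcal F_s]=P_tf(\Gamma_s)$.
\item
Exactly one probability measure on $M$ is invariant under all $P_t$, and it is
a smooth measure. We call it the \emph{equilibrium}.
\end{enumerate}

For a smooth measure $\lam$, the operator $\Delta_\lam:=\dv_\lam\grad$ differs
from $2A$ by a vector field, and the divergence theorem gives
\begin{equation}\label{e:parts}
 \int_Mf\,\Delta_\lam g\,d\lam=-\int_M\mu_0(\grad f,\grad g)\,d\lam .
\end{equation}

\subsection{Time reversible diffusions}

Denote by $\mathbb P_T$ and $\mathbb P_T^-$ the laws of $(\Gamma_t)$ and
$(\Gamma_{T-t})$, $0\le t\le T$. The diffusion is \emph{time-reversible} if
$\mathbb P_T=\mathbb P_T^-$ for all $T>0$. Its \emph{entropy production rate}
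is $\lim_{T\to0}H_T/T$, where $H_T$ is the relative entropy
\[
 H_T:=\int r\log r\,d\mathbb P_T^-,\qquad r:=d\mathbb P_T/d\mathbb P_T^- ,
\]
with $H_T:=\infty$ if the density $r$ does not exist.

\begin{lemma}\label{lem:ent}
Let $F$ be a bounded measurable function of the path on $[0,T]$ which changes
sign when the path is reversed. If $H_T<\infty$, then
$E[F]^2\le E[F^2]\,H_T$.
\end{lemma}

\begin{proof}
Under $\mathbb P_T^-$ the means of $F$ and $F^2$ are $-E[F]$ and $E[F^2]$.
Hence $2E[F]=\int F\,(r-1)\,d\mathbb P_T^-$, and by Cauchy--Schwarz
\[
 4E[F]^2\le\int F^2(\sqrt r+1)^2\,d\mathbb P_T^-\cdot
            \int(\sqrt r-1)^2\,d\mathbb P_T^- .
\]
The first factor is at most $4E[F^2]$, because $(\sqrt r+1)^2\le2(r+1)$. The
second is at most $H_T$, because $\log s\ge1-1/s$ with $s=\sqrt r$ gives
$(\sqrt r-1)^2\le r\log r-r+1$.
\end{proof}

\begin{proposition}\label{prop:rev}
Let $\Gamma$ be an $A$-diffusion whose initial law $\lam$ is a smooth measure.
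\begin{enumerate}[\upshape(a)]
\item
If $2A=\Delta_\lam$, then $\lam$ is the equilibrium and $\Gamma$ is
time-reversible.
\item
If the entropy production rate of $\Gamma$ is zero, then $2A=\Delta_\lam$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By \eqref{e:parts}, $A$ is symmetric in $L^2(\lam)$. Thus
$s\mapsto\int(P_sf)(P_{t-s}g)\,d\lam$ has derivative zero, which shows that
$P_t$ is symmetric. Taking $g=1$, we see that $\lam$ is invariant. For
$0=t_0<\dots<t_n=T$ and smooth $f_i$, (F1) gives
\[
 E\Big[\prod_if_i(\Gamma_{t_i})\Big]
 =\int f_0\,P_{t_1-t_0}\big(f_1\cdots P_{t_n-t_{n-1}}f_n\big)\,d\lam .
\]
Moving the operators to the other side one at a time reverses their order and
yields $E[\prod_if_i(\Gamma_{T-t_i})]$. Hence $\mathbb P_T=\mathbb P_T^-$.

(b) For $f,g\in C^\infty(M)$ consider the antisymmetric function
\[
 F(x,y):=\big(f(x)+f(y)\big)\big(g(y)-g(x)\big).
\]
Both $F$ and $F^2$ vanish on the diagonal and are finite sums of products
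$a(x)b(y)$. By (F1), $E[a(\Gamma_0)b(\Gamma_T)]=\int a\,P_Tb\,d\lam$ is smooth
in $T\ge0$, with derivative $\int a\,Ab\,d\lam$ at $T=0$. Consequently
$E[F(\Gamma_0,\Gamma_T)^2]\le CT$ for small $T$. Moreover, with $A$ acting on
the second variable,
\begin{align*}
 \lim_{T\to0}\frac{E[F(\Gamma_0,\Gamma_T)]}{T}
 &=\int(AF)(x,x)\,d\lam(x)\\
 &=\int\big(2fAg+\mu_0(\grad f,\grad g)\big)\,d\lam
  =\int f\,(2A-\Delta_\lam)g\,d\lam
\end{align*}
by \eqref{e:leibniz} and \eqref{e:parts}. Apply Lemma~\ref{lem:ent} to
$F(\Gamma_0,\Gamma_T)$, divide by $T^2$, and let $T\to0$:
\[
 \Big(\int f\,(2A-\Delta_\lam)g\,d\lam\Big)^2
 \le C\lim_{T\to0}\frac{H_T}{T}=0 .
\]
The choice $f=(2A-\Delta_\lam)g$ finishes the proof.
\end{proof}

\section{Non-holonomic diffusions}\label{sec:main}

We return to the setting of Section~\ref{sec:nh}, with $M$ compact and
connected.

\subsection{Constrained Brownian motion}

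We recall the construction of $\Gamma^M$ in \cite[Section~4]{HR}. Let
$\rho:\Fr\to Q$ be the bundle of orthonormal frames $u=(u_i)$, and let $\hl_u$
be the horizontal lift of the Levi-Civita connection. Give $\Fr$ an invariant
metric $\nu$ for which $\hl_u$ is an isometry onto the orthogonal complement
of $\ker T_u\rho$. Let $\Omega$ be the canonical symplectic form on
$T\Fr\cong_\nu T^*\Fr$, and let $\tau:T\Fr\to\Fr$ be the projection. Put
\[
 \DF:=(T\rho)^{-1}\D,\qquad
 \C:=\{\xi\in T(\DF): T\tau(\xi)\in\DF\},
\]
and $h^i(\eta):=\nu(\eta,\hl_uu_i)$ for $\eta\in T_u\Fr$. The form $\Omega$ is
non-degenerate on $\C$ \cite{BS}. The non-holonomic vector field of $h^i$ is
the section $X_i$ of $\C$ determined by
\begin{equation}\label{e:Xi}
 \Omega(X_i,\xi)=dh^i(\xi)\qquad\text{for all }\xi\in\C .
\end{equation}
Let $\Gamma$ solve the Stratonovich equation
$\delta\Gamma=\sum_iX_i(\Gamma)\,\delta W^i$ in $\DF$, where $W$ is Brownian
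motion in $\R^{\dim Q}$. The \emph{non-holonomic diffusion} is
$\Gamma^M:=\pi\circ\rho\circ\tau\circ\Gamma$.

\begin{lemma}\label{lem:gen}
$\Gamma^M$ is an $A$-diffusion, where, in any local orthonormal frame on $M$,
\begin{equation}\label{e:A}
 2A=\sum_j(e_je_j+\gamma_je_j).
\end{equation}
\end{lemma}

\begin{proof}
For $\eta,w\in\DF_u$, the vertical vector $\xi=\frac{d}{ds}\big|_0(\eta+sw)$
lies in $\C$. For this $\xi$, equation \eqref{e:Xi} reads
$\nu(T\tau(X_i),w)=\nu(\hl_uu_i,w)$. So $T\tau(X_i)$ is the orthogonal
projection of $\hl_uu_i$ onto $\DF_u$, namely
\[
 V_i(u):=\hl_u(\Pi u_i).
\]
Thus $U:=\tau\circ\Gamma$ solves $\delta U=\sum_iV_i(U)\,\delta W^i$ and has
generator $\frac12\sum_iV_iV_i$.\footnote{There is no explosion. The $V_i$ are
$G$-invariant and $\Fr/G$ is compact, so for some $\varepsilon>0$ the process
$U$ survives for time $\varepsilon$ inside a translate of a fixed compact set
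with probability at least $\frac12$, wherever it starts. By the strong Markov
property it lives forever. The $X_i$ commute with fiber dilations, so the
fiber component of $\Gamma$ obeys a linear equation along $U$.}

Let $f\in C^\infty(M)$, put $\tilde f:=f\circ\pi\circ\rho$, and let
$Z=\sum_j(e_jf)E_j$ be the lift of $\grad f$ to $\D$. Then
$V_i\tilde f=\mu(Z,\Pi u_i)=\mu(Z,u_i)$. Frames are parallel along the
integral curves of $V_i$, so
\[
 \sum_iV_iV_i\tilde f=\sum_i\mu(\nabla_{\Pi u_i}Z,u_i).
\]
This is the trace of $w\mapsto\nabla_{\Pi w}Z$. In an orthonormal basis which
extends $(E_k)$, the trace equals
\[
 \sum_k\mu(\nabla_{E_k}Z,E_k)=\sum_j(e_je_jf+\gamma_je_jf),
\]
a function on $M$. The claim now follows from It\^o's formula for
$\tilde f(U)$.
\end{proof}

\subsection{$G$-Chaplygin diffusions}

For any smooth measure $\lam$ on $M$ we have
\begin{equation}\label{e:Delta}
 \Delta_\lam f=\dv_\lam\Big(\sum_j(e_jf)\,e_j\Big)
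 =\sum_j\big(e_je_jf+(\dv_\lam e_j)\,e_jf\big).
\end{equation}
Comparison with \eqref{e:A} shows that $A$ is of the type considered in
Section~\ref{sec:stoch}, and that
\[
 \Delta_\lam f-2Af=\sum_j(\dv_\lam e_j-\gamma_j)\,e_jf .
\]
The right side is \eqref{e:div} evaluated at $v=\grad f$. This proves
\eqref{e:key}. Every tangent vector is the value of some gradient, so
\begin{equation}\label{e:iff}
 X\text{ preserves }\hat\lam\quad\Longleftrightarrow\quad2A=\Delta_\lam .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(1)\Rightarrow(2)$. By Lemma~\ref{lem:basic}, $X$ preserves some $\hat\lam$,
and since $M$ is compact we may scale $\lam$ to have mass one. By
\eqref{e:iff}, $2A=\Delta_\lam$. Proposition~\ref{prop:rev}(a) shows that
$\lam$ is the equilibrium and that $\Gamma^M$ is time-reversible.

$(2)\Rightarrow(3)$. In this case $H_T=0$ for all $T$.

$(3)\Rightarrow(1)$. The equilibrium $\lam$ is a smooth measure by (F2).
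Proposition~\ref{prop:rev}(b) gives $2A=\Delta_\lam$, so $X$ preserves
$\hat\lam$ by \eqref{e:iff}.
\end{proof}

\section{Example: the two-wheeled robot}\label{sec:ex}

In the notation of \cite[Section~5.1]{HR}, we have
$Q=S^1\times S^1\times\mathrm{SE}(2)$, $G=\mathrm{SE}(2)$, and
\[
 2\mathcal L=J_w\big((\dot\psi^1)^2+(\dot\psi^2)^2\big)+m(\dot x^2+\dot y^2)
 +2m_0l\,\dot\theta\,(\dot y\cos\theta-\dot x\sin\theta)+J_0\dot\theta^2 ,
\]
where $l$ is the offset of the center of mass from the axle. The constraint
distribution is spanned by
\[
 \xi_+=\partial_{\psi^1}+\partial_{\psi^2}
       -R(\cos\theta\,\partial_x+\sin\theta\,\partial_y),\qquad
 \xi_-=\partial_{\psi^1}-\partial_{\psi^2}-\tfrac Rc\,\partial_\theta .
\]
These fields are orthogonal and of constant length. Normalizing them gives a
global frame $E_\pm$, which covers constant vector fields $e_\pm$ on the torus
$M$. The bracket
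$[\xi_-,\xi_+]=\frac{R^2}{c}(\cos\theta\,\partial_y-\sin\theta\,\partial_x)$
is orthogonal to $\xi_+$, and its inner product with $\xi_-$ is
$-m_0lR^3/c^2$. Since $\gamma_j=\sum_k\mu([E_k,E_j],E_k)$, it follows that
$\gamma_-=0$ and that $\gamma_+$ is a non-zero constant times $l$.

By \eqref{e:div}, $\hat\lam$ is preserved exactly when
$\dv_\lam e_\pm=\gamma_\pm$. For $l=0$, Haar measure satisfies this. For
$l\ne0$ no $\lam$ does, because $\int_M\dv_\lam e_+\,d\lam=0$. Hence the
diffusion of the robot is time-reversible if and only if $l=0$, in agreement
with \cite{HR}.

\end{document}
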